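# A Simple In-Place Linear Time Construction of Suffix Arrays and LCP Arrays for Integer Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto, and independently Li, Li, and Huo, showed that the suffix array of a read-only string of length $N$ over an integer alphabet of size at most $N$ can be built in $O(N)$ time with $O(1)$ extra words. Both proofs rework the internals of induced sorting and rely on in-place stable merging. We give a short proof that needs neither. Its only tools are radix sort and any classical suffix sorting algorithm with linear time and *linear* working space. The algorithm puts the longer half of the suffixes into their final cells, gathers the unused cells by swaps, sorts the shorter half there recursively, and undoes the swaps. The proof covers every alphabet $[1,\dots,N^{O(1)}]$, whether or not all characters occur. The LCP array can be built together with the suffix array within the same bounds.

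## 1 Introduction

The suffix array [13] of a string lists the starting positions of its suffixes in lexicographic order, and the LCP array records how many leading characters each suffix shares with its predecessor in that list. The two arrays underlie many algorithms for searching and compressing text, so the time and memory spent on building them have been studied closely.

We study their construction for a read-only string of length $N$ over the alphabet $[1,\dots,N^c]$, where $c\ge1$ is an arbitrary integer constant. The model is that of Goto [6]: a word RAM with words of $w=\lceil\log_2N\rceil$ bits, on which arithmetic and bit operations on $O(1)$ words take constant time. Each output array has $N$ words, so its entries need not have a spare bit. An algorithm is *in-place* if it uses $O(1)$ words besides the input and the output arrays.

**Suffix array construction.** Linear time algorithms with $O(N)$ words of working space have been known since 2003 [8, 10, 11]. Nong [15] lowered the working space to $\sigma+O(1)$ words for an alphabet of size $\sigma$. Franceschini and Muthukrishnan [4] gave an in-place algorithm that only compares characters and takes $O(N\log N)$ time.

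Two earlier algorithms are both linear time and in-place. Goto's [6] requires that $\sigma\le N$ and that every character occur. It embeds the bucket pointers and type bits of induced sorting [11, 16] in the output array. Inducing the L-suffixes alone takes nine transitions between memory layouts, and the algorithm calls an in-place stable merge [2]. The algorithm of Li, Li, and Huo [12] allows $\sigma=O(N)$. It also uses induced sorting and in-place stable merging, together with counters inside the buckets and a succinct structure for select queries [7].

We prove the same bounds for all polynomial alphabets by a different route. Suffix sorting needs only a small constant fraction of the output array as workspace, provided that the ranks may be reported piece by piece. The real obstacle is to fill the last cells, when no workspace is left. We reserve those cells for the short suffixes, which form a smaller instance of the same problem. They are scattered over the output array, but one scan of swaps makes them contiguous. The scan scrambles the finished entries. This does no harm, because the scan is controlled by the top bits of the output, which stay in place, and so it can be run backwards. Thus nothing is ever merged, and we need no suffix types, special symbols, or succinct structures. Our aim is a simple proof, and we make no claim about practical speed.

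**Related techniques.** Several ingredients come from earlier work.

- Sorting residue classes of suffixes by naming blocks of characters is the reduction step of Kärkkäinen, Sanders, and Burkhardt [8]. They also obtain $O(vN)$ time with $O(N/\sqrt v)$ extra words. Our Lemma 2 is an elementary variant of that trade-off.
- Dividing suffixes by text position and recording how the parts interleave is standard in external memory construction; see, e.g., [3].
- The scan of swaps is Lomuto's partition procedure [1].
- Treating top bits separately from the rest of a word, and ending a stackless recursion with a naive sort on a polynomially small instance, both appear in the in-place radix sort of Franceschini, Muthukrishnan, and Pătraşcu [5].

Our contribution is the recursion of Section 4, in which undoing a partition takes the place of in-place merging.

**Suffix array and LCP array construction.** Goto [6] obtains both arrays by combining in-place suffix sorting with Manzini's space-saving version [14] of the algorithm of Kasai et al. [9]. We follow this reduction and include its proof.

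**Organization.** Section 2 fixes notation. Section 3 computes ranks of suffixes in a small workspace. Section 4 proves the main theorem, and Section 5 adds the LCP array.

## 2 Preliminaries

Arrays and positions are indexed from $0$, so that every position fits in $w$ bits. The input is $\mathbf T[0\dots N-1]$, and $\mathbf T_i=\mathbf T[i\dots N-1]$ is the suffix starting at $i$. Strings are ordered lexicographically, with a proper prefix preceding its extensions. No end marker is required. If the input has one, it is simply the smallest character.

The suffix array $\mathbf{SA}$ is the permutation of $0,\dots,N-1$ with $\mathbf T_{\mathbf{SA}[0]}<\dots<\mathbf T_{\mathbf{SA}[N-1]}$. We set $\mathbf{LCP}[0]=0$. For $k>0$, $\mathbf{LCP}[k]$ is the length of the longest common prefix of $\mathbf T_{\mathbf{SA}[k-1]}$ and $\mathbf T_{\mathbf{SA}[k]}$.

It is convenient to number the suffixes from the right. For $0\le j<N$, let $S_j=\mathbf T_{N-1-j}$ be the suffix of length $j+1$, and call $j$ its *label*. For a set $M$ of labels, let
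$$\mathit{rank}_M(j)=|\{i\in M: S_i<S_j\}|.$$
For $n\le N$, let $\mathbf P_n$ be the array of the labels $0,\dots,n-1$ in increasing order of their suffixes. Then $\mathbf{SA}[k]=N-1-\mathbf P_N[k]$. Moreover, for $m\le n$,
$$\mathbf P_m\text{ is the subsequence of }\mathbf P_n\text{ formed by the entries smaller than }m.\tag{1}$$

We assume that $N$ exceeds a suitable constant. Smaller inputs can be handled by insertion sort.

## 3 Ranking Suffixes in a Small Workspace

Apart from radix sort, we use only the following classical result.

**Theorem 1** ([8]; see also [10, 11])**.** *The suffix array of a string of length $x$ over $[1,\dots,x]$ can be computed in $O(x)$ time using $O(x)$ words in total.*

The rank of a suffix is a sum of contributions from the residue classes of labels. Each contribution can be found by sorting just two classes together, which takes little space.

**Lemma 2.** *Let $N^{1/3}\le n\le N$, and let $M=\{a,\dots,n-1\}$ for some $0\le a<n$. The pairs $(j,\mathit{rank}_M(j))$ for $j\in M$ can be reported one at a time, in some order, in $O(n)$ time using a workspace of at most $n/7$ words and $O(1)$ further words.*

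*Proof.* Let $v$ be an integer constant, chosen below, and let $q=\lceil n/v\rceil$. Since $N$ is large, we may assume $n\ge v^2$. For $0\le r<v$, *class $r$* consists of the labels $j<n$ with $j\equiv r\pmod v$. Each class has at most $q$ labels.

*Sorting two classes together.* Let $0$ be a new smallest character, and let the *block* $G_j$ consist of the first $v$ characters of $S_j0^v$. If $j$ is the largest label in class $r$, define the sequence of blocks
$$W_r=G_j\,G_{j-v}\cdots G_r\,0^v .$$
For two classes $r$ and $s$, let $W=W_rW_s$ if $r\ne s$, and $W=W_r$ if $r=s$. Then $W$ has at most $2q+2$ blocks. We do not store it, since its characters can be read from $\mathbf T$.

Written out in characters, the suffix of $W$ starting at block $G_i$ begins with $S_i0$. For distinct labels $i$ and $i'$, the strings $S_i0$ and $S_{i'}0$ have a mismatch, and the first mismatch orders them as $S_i$ and $S_{i'}$ are ordered. All blocks have the same length. Hence sorting the suffixes of $W$, viewed as a string of blocks, sorts the labels of the two classes by their suffixes.

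Since $q\ge\sqrt n$, every character is at most $N^c\le n^{3c}\le q^{6c}$, and so has at most $6c+1$ digits in base $q$. We radix sort the indices of the blocks by $v(6c+1)$ passes of stable counting sort. Each pass takes $O(q)$ time, and all passes reuse the same $O(q)$ words. We name each block by its rank among the distinct blocks, counting from $1$, and apply Theorem 1 to the string of names. Ignoring the suffixes that start at the appended blocks $0^v$, we obtain the sorted union of classes $r$ and $s$ in $O(n)$ time.

*Adding up the ranks.* Fix $r$, and give each label of class $r$ a counter, initially zero. For $s=0,\dots,v-1$, sort classes $r$ and $s$ together and scan the result. On reaching a label $j$ of class $r$, add to its counter the number of labels seen strictly before it that lie both in class $s$ and in $M$. After these $v$ scans, the counter of $j$ equals $\mathit{rank}_M(j)$. Report the pairs with $j\in M$, and reuse the space for the next $r$.

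We sort $v^2=O(1)$ pairs of classes, so the time is $O(n)$. At any moment, the counters and the data for one pair occupy at most $Cq$ words, where the integer constant $C$ does not depend on $v$. Choosing $v=14C$ gives $Cq\le n/14+C\le n/7$. ∎

## 4 In-Place Linear Time Construction of Suffix Arrays

This section proves the main theorem. Goto's theorem [6] is the case in which $c=1$ and the characters that occur form an interval $[1,\dots,\sigma]$.

**Theorem 3.** *For every constant $c$, the suffix array of a read-only string of length $N$ over $[1,\dots,N^c]$ can be computed deterministically in $O(N)$ time and in-place.*

Let $\mathbf A$ be the output array, and let $\ell_0=\lceil w/3\rceil$. Since $N\le 2^w<2N$, we have
$$N^{1/3}\le2^{\ell_0}\le2N^{1/3}.$$
For $\ell_0\le\ell\le w$, put $n_\ell=\min(N,2^\ell)$. Let $\mathbf A_\ell$ be the array of $\ell$-bit integers formed by the lowest $\ell$ bits of the first $n_\ell$ words of $\mathbf A$. We define a procedure $\mathrm{Sort}(\ell)$ with the following property.

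> $(\ast)$ Whatever $\mathbf A$ initially contains, $\mathrm{Sort}(\ell)$ ends with $\mathbf A_\ell=\mathbf P_{n_\ell}$ and changes no bit of $\mathbf A$ outside $\mathbf A_\ell$.

$\mathrm{Sort}(\ell_0)$ writes the labels $0,\dots,n_{\ell_0}-1$ into $\mathbf A_{\ell_0}$ and sorts them by insertion sort, comparing suffixes character by character. It satisfies $(\ast)$ and takes $O(n_{\ell_0}^3)=O(N)$ time.

Now let $\ell>\ell_0$. Write $n=n_\ell$ and $m=n_{\ell-1}=2^{\ell-1}$, so that $N^{1/3}\le m<n\le2m$. Call a label $j<n$ *short* if $j<m$, and *long* otherwise. Split each entry of $\mathbf A_\ell$ into its top bit $\mathbf H[k]$ and its lower $\ell-1$ bits $\mathbf L[k]$:
$$\mathbf A_\ell[k]=m\,\mathbf H[k]+\mathbf L[k]\qquad(0\le k<n).$$
With shifts and masks, we access $\mathbf H$ and $\mathbf L$ as two separate arrays in constant time. Observe that $\mathbf L[0\dots m-1]$ is exactly $\mathbf A_{\ell-1}$.

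The whole of $\mathrm{Sort}(\ell)$ consists of the following five steps.

1. **Rank.** Run Lemma 2 twice, with $\mathbf L[0\dots m-1]$ as the workspace.
   - With $M=\{0,\dots,n-1\}$, set $\mathbf H[k]\gets\lfloor j/m\rfloor$ for each reported pair $(j,k)$.
   - With $M=\{m,\dots,n-1\}$, set $\mathbf L[m+k]\gets j-m$ for each reported pair $(j,k)$.
2. **Spread.** Set $p\gets m$. For $k=0,\dots,n-1$: if $\mathbf H[k]=1$, set $\mathbf L[k]\gets\mathbf L[p]$ and then increment $p$.
3. **Gather.** Set $t\gets0$. For $k=0,\dots,n-1$: if $\mathbf H[k]=0$, swap $\mathbf L[t]$ with $\mathbf L[k]$ and then increment $t$.
4. **Recurse.** Call $\mathrm{Sort}(\ell-1)$.
5. **Undo.** Set $t\gets m$. For $k=n-1,\dots,0$: if $\mathbf H[k]=0$, decrement $t$ and then swap $\mathbf L[t]$ with $\mathbf L[k]$.

The table shows how the arrays change for the string `banana$`, with $n=7$ and $m=4$. It illustrates the layout only, since this string is too short for the space bound of Lemma 2. A dot stands for an irrelevant value.

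| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $\mathbf H$ after Step 1 | 0 | 0 | 0 | 1 | 1 | 0 | 1 |
| $\mathbf L$ after Step 1 | · | · | · | · | 1 | 2 | 0 |
| $\mathbf L$ after Step 2 | · | · | · | 1 | 2 | · | 0 |
| $\mathbf L$ after Step 3 | · | · | · | · | 2 | 1 | 0 |
| $\mathbf L$ after Step 4 | 0 | 1 | 3 | 2 | 2 | 1 | 0 |
| $\mathbf L$ after Step 5 | 0 | 1 | 3 | 1 | 2 | 2 | 0 |
| $4\mathbf H+\mathbf L=\mathbf P_7$ | 0 | 1 | 3 | 5 | 6 | 2 | 4 |

We prove $(\ast)$ by induction on $\ell$.

### 4.1 Place the Long Suffixes

**Step 1.** Each cell of $\mathbf L$ has $\ell-1\ge\lceil w/3\rceil$ bits, so three cells simulate one word with constant overhead. Therefore $\mathbf L[0\dots m-1]$ provides $\lfloor m/3\rfloor\ge n/6-1\ge n/7$ words, as Lemma 2 requires. The results are written to $\mathbf H$ and $\mathbf L[m\dots n-1]$, which are disjoint from this workspace. They fit, because $j<2m$.

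After Step 1, $\mathbf H[k]=1$ holds exactly when $\mathbf P_n[k]$ is long. Let
$$z_0<\dots<z_{m-1}\qquad\text{and}\qquad g_0<\dots<g_{n-m-1}$$
be the positions of the zeros and of the ones in $\mathbf H$, respectively. The long label of rank $t$ among the long labels is $\mathbf P_n[g_t]$. Hence $\mathbf L[m+t]=\mathbf P_n[g_t]-m$.

**Step 2.** This step performs $\mathbf L[g_t]\gets\mathbf L[m+t]$ for $t=0,1,\dots,n-m-1$. Position $g_t$ is preceded by $t$ ones and at most $m$ zeros, so $g_t\le m+t$. Thus no assignment overwrites the source of a later one. At the end,
$$\mathbf A_\ell[g_t]=\mathbf P_n[g_t]\qquad(0\le t<n-m).\tag{2}$$

### 4.2 Place the Short Suffixes

**Step 3.** Number the swaps from $0$. Swap $t$ exchanges cells $t$ and $z_t$ of $\mathbf L$, and $t\le z_t$. We claim that the whole sequence of swaps carries the initial content of cell $z_t$ to cell $t$.

- An earlier swap $u<t$ does not touch cell $z_t$, because $u\le z_u<z_t$.
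- Swap $t$ moves that content to cell $t$.
- A later swap $u>t$ does not touch cell $t$, because $t<u\le z_u$.

This proves the claim. The swaps permute the cells, so the contents of the remaining cells $g_0,\dots,g_{n-m-1}$ end up in $\mathbf L[m\dots n-1]$, in some order.

**Step 4.** By the induction hypothesis, the call makes $\mathbf L[0\dots m-1]$ equal to $\mathbf P_m$. It leaves $\mathbf H$ and $\mathbf L[m\dots n-1]$ unchanged.

**Step 5.** Since $\mathbf H$ has not changed, this step performs the swaps of Step 3 in reverse order, and so applies the inverse permutation to the cells of $\mathbf L$. The contents of $\mathbf L[m\dots n-1]$ return to the cells they came from, which restores (2). The content of cell $t<m$ moves to cell $z_t$. As $\mathbf H[z_t]=0$, we get
$$\mathbf A_\ell[z_t]=\mathbf P_m[t]=\mathbf P_n[z_t]\qquad(0\le t<m),$$
where the second equality is (1). Together with (2), this gives $\mathbf A_\ell=\mathbf P_n$. No step writes to $\mathbf A$ outside $\mathbf A_\ell$, so $(\ast)$ holds.

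### 4.3 Time and Space

The recursion needs no stack, because Step 5 depends only on $\ell$, $N$, and the contents of $\mathbf A$. We run Steps 1–3 for $\ell=w,w-1,\dots,\ell_0+1$, then $\mathrm{Sort}(\ell_0)$, and then Step 5 for $\ell=\ell_0+1,\dots,w$. All of this uses $O(1)$ words outside $\mathbf A$.

Level $\ell>\ell_0$ consists of two applications of Lemma 2 and three scans, and takes $O(2^\ell)$ time. Including the base case, the total is $O(N)+\sum_{\ell\le w}O(2^\ell)=O(N)$.

By $(\ast)$ with $\ell=w$, we now have $\mathbf A=\mathbf P_N$. Replacing each entry $j$ by $N-1-j$ gives $\mathbf{SA}$. This completes the proof of Theorem 3. ∎

**Remark.** The numerical values of the characters are used only by the radix sort in Lemma 2. If we sort the blocks by merge sort instead, comparisons of characters suffice and level $\ell$ takes $O(\ell2^\ell)$ time. The same proof therefore also yields the in-place $O(N\log N)$ time bound for general alphabets [4].

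## 5 In-Place Linear Time Construction of Suffix Arrays and LCP Arrays

We now have two output arrays, $\mathbf A$ and $\mathbf B$, and follow [6, 9, 14]. Let $\mathbf{ISA}$ be the inverse permutation of $\mathbf{SA}$, and define $\mathbf\Psi$ by $\mathbf\Psi[\mathbf{ISA}[i]]=\mathbf{ISA}[(i+1)\bmod N]$. Following $\mathbf\Psi$ from $k_0=\mathbf{ISA}[0]$ visits $\mathbf{ISA}[0],\dots,\mathbf{ISA}[N-1]$ in this order.

1. Compute $\mathbf B=\mathbf{SA}$ by Theorem 3.
2. Set $\mathbf A[\mathbf B[k]]\gets k$ for all $k$, so that $\mathbf A=\mathbf{ISA}$. Save $k_0=\mathbf A[0]$.
3. Set $\mathbf B[\mathbf A[i]]\gets\mathbf A[(i+1)\bmod N]$ for all $i$, so that $\mathbf B=\mathbf\Psi$.
4. Set $k\gets k_0$. For $i=0,\dots,N-1$, set $\mathbf A[k]\gets i$ and then $k\gets\mathbf B[k]$. Now $\mathbf A=\mathbf{SA}$.
5. Set $k\gets k_0$ and $d\gets0$. For $i=0,\dots,N-1$, do the following.
   - If $k>0$, increment $d$ as long as $\mathbf T[i+d]$ and $\mathbf T[\mathbf A[k-1]+d]$ both exist and are equal.
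   - Set $k'\gets\mathbf B[k]$, $\mathbf B[k]\gets d$, $k\gets k'$, and $d\gets\max(d-1,0)$, in this order.

Only Step 5 needs an argument. It visits each cell of $\mathbf B$ once and reads the cell before overwriting it. Hence $k=\mathbf{ISA}[i]$ at the start of iteration $i$.

Let $\lambda_i=\mathbf{LCP}[\mathbf{ISA}[i]]$. We claim that $\lambda_{i+1}\ge\lambda_i-1$ for $i<N-1$. This is clear if $\lambda_i\le1$. Otherwise, let $\mathbf T_p$ be the predecessor of $\mathbf T_i$ in sorted order. Then $\mathbf T_{p+1}<\mathbf T_{i+1}$, and these two suffixes share their first $\lambda_i-1$ characters. The predecessor of $\mathbf T_{i+1}$ equals $\mathbf T_{p+1}$ or lies between the two, so it shares those characters as well. This proves the claim.

By induction, iteration $i$ starts with $d\le\lambda_i$ and writes $d=\lambda_i$. When $k=0$, both values are zero. Since $d<N$ throughout and $d$ is decremented at most $N$ times, it is incremented at most $2N$ times. Every step therefore takes $O(N)$ time and $O(1)$ extra words, which proves our last theorem.

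**Theorem 4.** *For every constant $c$, the suffix array and the LCP array of a read-only string of length $N$ over $[1,\dots,N^c]$ can be computed together, deterministically, in $O(N)$ time and in-place.*

## References

[1] J. Bentley. *Programming Pearls*. Addison-Wesley, 1986.

[2] J.-C. Chen. Optimizing stable in-place merging. *Theoretical Computer Science* 302, 2003.

[3] P. Ferragina, T. Gagie, and G. Manzini. Lightweight data indexing and compression in external memory. *Algorithmica* 63(3), 2012.

[4] G. Franceschini and S. Muthukrishnan. In-place suffix sorting. *ICALP*, 2007.

[5] G. Franceschini, S. Muthukrishnan, and M. Pătraşcu. Radix sorting with no extra space. *ESA*, 2007. arXiv:0706.4107.

[6] K. Goto. Optimal time and space construction of suffix arrays and LCP arrays for integer alphabets. arXiv:1703.01009.

[7] G. Jacobson. Space-efficient static trees and graphs. *FOCS*, 1989.

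[8] J. Kärkkäinen, P. Sanders, and S. Burkhardt. Linear work suffix array construction. *Journal of the ACM* 53(6):918–936, 2006.

[9] T. Kasai, G. Lee, H. Arimura, S. Arikawa, and K. Park. Linear-time longest-common-prefix computation in suffix arrays and its applications. *CPM*, 2001.

[10] D. K. Kim, J. S. Sim, H. Park, and K. Park. Constructing suffix arrays in linear time. *Journal of Discrete Algorithms* 3, 2005.

[11] P. Ko and S. Aluru. Space efficient linear time construction of suffix arrays. *Journal of Discrete Algorithms* 3, 2005.

[12] Z. Li, J. Li, and H. Huo. Optimal in-place suffix sorting. *SPIRE*, 2018. arXiv:1610.08305.

[13] U. Manber and G. Myers. Suffix arrays: a new method for on-line string searches. *SIAM Journal on Computing* 22(5), 1993.

[14] G. Manzini. Two space saving tricks for linear time LCP array computation. *SWAT*, 2004.

[15] G. Nong. Practical linear-time $O(1)$-workspace suffix sorting for constant alphabets. *ACM Transactions on Information Systems* 31(3), 2013.

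[16] G. Nong, S. Zhang, and W. H. Chan. Two efficient algorithms for linear time suffix array construction. *IEEE Transactions on Computers* 60(10), 2011.
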